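\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks[1]

\begin{document}

\title[Conic shocks with swirl]{Conic shocks with swirl: the admissible cones and the exact number of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a supersonic self-similar Euler flow with nonzero swirl past an infinitely long circular cone. Under an algebraic restriction on the incoming flow, Weng and Yuan obtained attached conic shocks for an unspecified set of cone angles. They left open which angles occur and how many solutions there are. We remove the restriction and answer both questions for every adiabatic exponent $\gamma>1$. If the swirl is at least an explicit threshold, the admissible angles form an explicit interval and the solution is unique. Below the threshold there is a single detachment angle. There are then exactly two solutions for cones between an explicit angle and the detachment angle, and exactly one for every other admissible cone.
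\end{abstract}

\maketitle

\section{Introduction}

The steady motion of a polytropic gas in three dimensions obeys
\begin{equation}\label{euler}
\operatorname{div}(\rho{\bf u})=0,\qquad \operatorname{div}(\rho{\bf u}\otimes{\bf u})+\nabla p=0,\qquad \operatorname{div}(\rho B{\bf u})=0 .
\end{equation}
Here $p=A\rho^\gamma$ with $\gamma>1$, $c=\sqrt{\gamma p/\rho}$ is the sound speed, $h=c^2/(\gamma-1)$ is the enthalpy and $B=\frac12|{\bf u}|^2+h$. In spherical coordinates write ${\bf u}=U_1{\bf e}_r+U_2{\bf e}_\theta+U_3{\bf e}_\varphi$. For flows that depend on the polar angle $\theta$ alone, \eqref{euler} becomes
\begin{equation}\label{ode}
\begin{cases}
\frac{d}{d\theta}(\rho U_2)+2\rho U_1+\rho U_2\cot\theta=0,\\
U_2\frac{dU_1}{d\theta}-U_2^2-U_3^2=0,\\
U_2\frac{dU_2}{d\theta}+\frac1\rho\frac{dp}{d\theta}+U_1U_2-U_3^2\cot\theta=0,\\
U_2\frac{dU_3}{d\theta}+U_1U_3+U_2U_3\cot\theta=0,\\
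U_2\frac{dA}{d\theta}=0.
\end{cases}
\end{equation}

The solutions with $U_3\equiv0$ go back to Busemann \cite{bus} and Taylor and Maccoll \cite{tm}. In the classical account \cite{cf}, the weak and the strong shock attached to a cone in a uniform stream are read off from Busemann's apple curve. Lien, Liu and Peng \cite{llp} constructed such flows by integrating from the cone to the shock. For their stability we refer to \cite{cxy,lwy,ll,xy}. For a wedge, counting the solutions is a question about the shock polar alone; see \cite{cf,ell}. For a cone it also involves the flow between the shock and the body, which is not explicit.

Weng and Yuan \cite{wy} studied \eqref{ode} with $U_3\neq0$. They found Beltrami flows of constant density and took these as incoming flows past a cone. Under the condition \eqref{WY} below, they proved that an attached shock exists when the cone angle belongs to some set $D$ \cite[Theorem 2.7]{wy}. The description of $D$ and the number of solutions are left open in \cite[Remark 2.9]{wy}. We are not aware of later work on these questions.

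In this paper we answer both, without \eqref{WY}. The swirl produces three effects. Thin cones carry no shock solution. On a whole interval of cone angles the solution is unique. Finally, the second solution disappears for every cone once the swirl reaches an explicit threshold.

The main step is to show that the cone angle, as a function of the shock angle, has a negative second derivative at each critical point. Counting solutions by showing that all turning points bend the same way is a familiar strategy for semilinear equations; see for example \cite{klo}. As in optimal control \cite{pbgm}, we express the variations through the adjoint system. With the mass flux as independent variable and a suitable angular coordinate, the second variation is the sum of a term on the shock and an integral. The integrand is nonnegative up to an error that couples the swirl to the variation of the entropy, and the term on the shock dominates this error.

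Section \ref{s2} states the main theorem and constructs the downstream flow for every shock angle. Section \ref{s3} treats the first variation of the cone angle and derives estimates at its critical points. Section \ref{s4} treats the second variation and completes the proof.

\section{Supersonic swirling flows past an infinitely long circular cone}\label{s2}

\subsection{The problem and the main theorem}

We study the following problem from \cite{wy}.

{\bf Problem II.} Given $\theta_*\in(0,\frac\pi2)$, find $\theta_b\in(\theta_*,\frac\pi2)$ and $C^1$ solutions of \eqref{ode} on $(\theta_b,\frac\pi2)$ and $(\theta_*,\theta_b)$, continuous up to the end points, such that
\[
(\rho,U_1,U_2,U_3,A)(\tfrac\pi2)=(\rho_0,0,U_{02},U_{03},A_0),\qquad U_2(\theta_*)=0,
\]
where $U_{02}<0$, and such that at $\theta=\theta_b$
\[
[\rho U_2]=[\rho U_1U_2]=[\rho U_2^2+p]=[\rho U_2U_3]=[B]=0,\qquad [p]>0 .
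\]

Throughout, $U_{03}\neq0$. Let $D$ be the set of all $\theta_*$ for which Problem II is solvable. Put $q_0^2=U_{02}^2+U_{03}^2$, $c_0^2=\gamma A_0\rho_0^{\gamma-1}$ and
\[
K_0=\frac{(\gamma-1)U_{02}^2+2c_0^2}{\gamma+1},\qquad
\theta_{min}=\arctan\frac{|U_{03}|}{|U_{02}|},\qquad
\theta_N=\arctan\frac{|U_{02}U_{03}|}{K_0}.
\]
By \cite[Theorem 2.1]{wy}, or by substitution in \eqref{ode}, the incoming flow is given on $(\theta_{min},\frac\pi2]$ by
\begin{equation}\label{beltrami}
\rho^-=\rho_0,\quad |{\bf u}^-|=q_0,\quad U_1^-=\frac{q_0^2\cos\theta}{|U_{02}|},\quad U_2^-=\frac{U_{02}^2-q_0^2\cos^2\theta}{U_{02}\sin\theta}.
\end{equation}
A shock requires $|U_2^-|>c_0$, and $|U_2^-|$ increases from $0$ to $|U_{02}|$ on this interval. Thus $D$ is empty unless $|U_{02}|>c_0$. In that case $\theta_{min}<\theta_N$, and the possible shock angles are $\theta_b\in(\underline\theta,\frac\pi2)$, where $|U_2^-(\underline\theta)|=c_0$.

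\begin{theorem}\label{main}
Let $\gamma>1$, $|U_{02}|>c_0$ and $U_{03}\ne0$. Every $\theta_b\in(\underline\theta,\frac\pi2)$ is the shock angle of exactly one solution of Problem II. Its cone angle $\theta_*=\Theta(\theta_b)$ is real analytic in $\theta_b$, and $\Theta(\underline\theta+)=\theta_{min}$, $\Theta(\frac\pi2-)=\theta_N$. Moreover:
\begin{enumerate}[(1)]
\item If $U_{03}^2\geq K_0$, then $d\Theta/d\theta_b>0$ and $D=(\theta_{min},\theta_N)$. Problem II has exactly one solution for each $\theta_*\in D$.
\item If $U_{03}^2<K_0$, then $\Theta$ has exactly one critical point, which is a nondegenerate maximum with value $\theta_d>\theta_N$, and $D=(\theta_{min},\theta_d]$. Problem II has exactly two solutions if $\theta_N<\theta_*<\theta_d$. It has exactly one if $\theta_{min}<\theta_*\le\theta_N$ or $\theta_*=\theta_d$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis in \cite[Theorem 2.7]{wy} is that, for all $t\in(0,1)$,
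\begin{equation}\label{WY}
(\gamma-1)q_0^4t^2+\big(2c_0^2U_{02}^2-(3\gamma-1)U_{03}^2q_0^2\big)t+2\gamma U_{03}^4>0.
\end{equation}
At $t=\sin^2\theta_b$ the left side has the sign of the number $1-\sigma$ defined below. By Proposition \ref{flow}, this sign decides whether the gas is compressed or expands between the shock and the cone. Condition \eqref{WY} forces $U_{03}^2\le K_0$, so it excludes all of case (1) except the borderline.
\end{remark}

\begin{remark}
In \cite{wy} the state just behind the shock is classified as supersonic, sonic or subsonic. That computation uses only the jump conditions, so it applies to all the solutions in Theorem \ref{main}.
\end{remark}

\subsection{The state behind the shock}

Write $u=U_1$, $v=-U_2$, $w=|U_3|$, $x=\cos\theta$, $s=\sin\theta$, and
\begin{gather*}
V=vs,\quad W=\frac{w^2s}{v},\quad Y=v^2+w^2,\quad \Delta=c^2-v^2,\quad \lambda=v\cot\theta,\quad T=\tan^2\theta,\\
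\mu=\frac{\gamma-1}{\gamma+1},\qquad n=\frac{1+\mu}2,\qquad K=v^2+(1-\mu)\Delta=\mu(2B-u^2-w^2).
\end{gather*}
On each side of the shock $A$ and $B$ are constant, and \eqref{ode} reads
\begin{equation}\label{sys}
s^2u_x=V+W,\quad (\rho V)_x=-2\rho u,\quad \Big(\frac W\rho\Big)_x=0,\quad
\frac{\rho_x}{\rho}=\frac{V\big(us^2-x(V+W)\big)}{s^2(c^2s^2-V^2)} .
\end{equation}
This is a closed system for $(u,V,W,h)$. It is analytic where $s>0$ and $\Delta>0$, including at $V=0$.

\emph{From now on a prime denotes $V\frac{d}{dx}$.} The words increasing and decreasing refer to the direction from the shock to the cone. With $\varrho=\rho'/\rho$,
\begin{equation}\label{prime}
\begin{gathered}
u'=Y,\qquad v'=v(\lambda-2u-\varrho),\qquad w'=w(\lambda-u),\qquad h'=c^2\varrho,\\
\lambda'=v^2+\lambda(2\lambda-2u-\varrho),\qquad K'=-2\mu(uv^2+\lambda w^2),\qquad \Delta\varrho=uv^2-\lambda Y.
\end{gathered}
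\end{equation}

Choose units so that $\rho_0=1$ and $q_0^2=|U_{02}|$, and put $\kappa=\sin^2\theta_{min}$. Then \eqref{beltrami} becomes $u=x$, $V=s^2-\kappa$, $W=\kappa$. Let $x_b=\cos\theta_b$ and $t=\sin^2\theta_b$. The jump conditions say that $u,w,\rho v,K$ are continuous and that $v^+v^-=K$ (Prandtl's relation). Hence, just behind the shock,
\[
u=x_b,\qquad V=\eta(t-\kappa),\qquad \eta:=\frac1{\rho^+}=\mu+(1-\mu)\frac{c_0^2t}{(t-\kappa)^2}\in(\mu,1).
\]
We use the following functions of $t$:
\begin{gather*}
j=1-\eta,\qquad J=\frac j{1-\mu},\qquad k=\frac\kappa t,\qquad \sigma=\frac{\kappa}{V},\qquad g=(1-k)(1-\sigma),\\
\iota=\frac{nJ}{1+\mu J},\qquad i=(1+k)\iota,\qquad l=1-i,\qquad m=1-jl=i+\eta l,\qquad P=l+mg .
\end{gather*}
Here $J,k,2\iota,i,l,m\in(0,1)$ and $k=\sigma\eta(1-k)$. Just behind the shock,
\begin{equation}\label{state}
\begin{gathered}
K=(1-k)V,\qquad v^2=\eta K,\qquad w^2=\sigma K,\qquad \Delta=JK,\\
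c^2=(1+\mu J)K,\qquad \lambda=\eta(1-k)x_b,\qquad Y=(1-jg)V .
\end{gathered}
\end{equation}
In particular $\sigma=U_{03}^2/K_0$ at $t=1$. The downstream value of $A$ is a constant multiple of $\eta^\gamma(1+\mu J)/(1-J)$. Differentiation in $t$ gives
\begin{equation}\label{dt}
\begin{gathered}
Vj_t=\eta(1+k)(\eta-\mu),\qquad Vk_t=-\eta k(1-k),\qquad V_t=\mu-k(\eta-\mu),\\
Vg_t=\eta kg+(1-k)\sigma V_t,\qquad V(\ln A)_t=(\gamma-1)ji .
\end{gathered}
\end{equation}

\subsection{The flow between the shock and the cone}

\begin{proposition}\label{flow}
For every $\theta_b\in(\underline\theta,\frac\pi2)$, the downstream solution keeps $\Delta>0$ and reaches $V=0$ at a first point $x_*=\cos\Theta(\theta_b)<1$. Along it $w/v$ increases and $\varrho$ has the sign of $1-\sigma$. The function $\Theta$ is analytic on $(\underline\theta,\frac\pi2]$, with $\Theta(\frac\pi2)=\theta_N$ and $\Theta(\underline\theta+)=\theta_{min}$. If $\sigma<1$, then on $[x_b,x_*)$
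\begin{gather}
0<\varrho<\lambda<uv^2/Y,\qquad v'<0,\qquad w<c,\qquad \varrho'\le-(\gamma+2)\varrho^2,\label{comp}\\
h(x_*)-h\le\tfrac14\phi v^2,\qquad\text{where }\ \phi=\frac{\varrho c^2}{\varrho c^2+\lambda w^2}.\label{dh}
\end{gather}
\end{proposition}

\begin{proof}
Put $Q=\varrho/\lambda$, $z=w^2/v^2$, $\nu=\Delta/v^2$, $I=u/\lambda=1+z+\nu Q$ and $\Pi=2(I-1)+(\gamma+1)Q$. At the shock $Q=(1-\mu)(1-\sigma)$, $I=\eta^{-1}+\sigma$, $\nu=J/\eta$ and $\Pi=2/\eta$. By \eqref{prime},
\begin{equation}\label{QI}
\begin{aligned}
Q'&=-\lambda Q\Big(T+\Pi+\frac{\Pi+I+2z}{\nu}\Big),& \nu'&=\lambda(1+\nu)(\Pi+2I),\\
I'&=\lambda\big(I(2I-2+Q)-T\nu Q\big),& z'&=2\lambda z(I+Q).
\end{aligned}
\end{equation}
Thus $Q$ keeps its sign. We claim that $\Pi>0$, $I>1$ and $I-1+Q>0$. This is clear if $Q>0$. If $Q\le0$, the first inequality implies the other two. While they hold, $I'>0$ and $Q'\geq0$, so $\Pi$ increases. The claim follows.

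Consequently $\nu$ and $z$ increase, while $|Q|$ and $Q^2\nu/(1+\nu)$ do not increase. The variable $\tau=\ln(\sin\theta_b/s)$ satisfies $\tau'=\lambda$, and
\[
\frac{d}{d\tau}\big(x(I-1)\big)=x\big(I(2I-2+Q)+Tz\big)\geq\big(x(I-1)\big)^2 .
\]
Hence $\tau\le1/(x_b\sigma)$ as long as $V>0$. Since $d\ln\rho/d\tau=Q$ is bounded and $B$ is constant, the solution stays in a compact set where \eqref{sys} is analytic. It therefore reaches $V=0$. There $V_x=-2u<0$, so $x_*$ is analytic in $x_b$. This extends to $x_b=0$, where the downstream flow has the form \eqref{beltrami} with $U_{02}$ replaced by $K_0/U_{02}$. That flow ends at $\theta_N$.

As $\theta_b\to\underline\theta$ we have $\eta\to1$ and $\nu(x_b)\to0$, while $Q(x_b)$ and $\tau$ stay bounded. Since $\nu\geq2\tau$,
\[
Q^2\le Q(x_b)^2\,\nu(x_b)\Big(1+\frac1{2\tau}\Big).
\]
So $\rho\to1$ uniformly downstream. For given $\rho$, the first two equations in \eqref{sys}, with $W=\kappa\rho$, are linear in $(\rho V,u)$. This pair is continuous across the shock, so $\rho V-(s^2-\kappa)\to0$ uniformly. At $x_*$ this gives $\Theta\to\theta_{min}$.

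Let $\sigma<1$. Then $0<Q<1$, which gives the first chain in \eqref{comp}. Hence $v$ and $w$ decrease and $c$ increases, and $w<c$ follows from \eqref{state}. Also $\varrho'/\varrho\le-\lambda(\Pi+2I-2+Q)\le-(\gamma+2)\varrho$. By \eqref{QI}, $(1+\nu)Q/z$ decreases, so $\phi$ decreases. Finally $h'=\phi v^2(u-\lambda+\varrho)\le-\frac14\phi\,(v^2)'$, which gives \eqref{dh}.
\end{proof}

Since $w^2=VW/s^2$ has a simple zero at $x_*$, the flow has no $C^1$ continuation past $\Theta(\theta_b)$. Thus the solutions of Problem II correspond one to one to the roots of $\Theta(\theta_b)=\theta_*$ in $(\underline\theta,\frac\pi2)$.

\section{The first variation of the cone angle}\label{s3}

\subsection{The adjoint system}

Let $F(x,u,V,W,h)$ be the value of $x$ at which the solution of \eqref{sys} through the given point reaches $V=0$. It is an analytic first integral near each downstream trajectory. Along such a trajectory set
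\[
a=VF_V,\quad b=-F_u,\quad \zeta=-WF_W,\quad e=hF_h,\quad f=\frac{a+\zeta-(\gamma-1)e}{\Delta}.
\]
Multiplying all velocities, including $c$, by a constant does not change $F$. So $a=\zeta+ub-2e$, and
\begin{equation}\label{hom}
\Delta f=2\zeta+ub-(\gamma+1)e=2a-ub+(3-\gamma)e .
\end{equation}
The gradient of $F$ solves the adjoint of the linearization of \eqref{sys}. This gives
\begin{equation}\label{adj}
\begin{gathered}
b'=-2a-v^2f=-c^2f-ub+(3-\gamma)e,\qquad \zeta'=-w^2(b-\lambda f),\\
e'=-c^2\varrho f,\qquad a'=v^2b-2ua+(\lambda w^2-uv^2+2c^2\varrho)f .
\end{gathered}
\end{equation}
We also use
\[
\alpha=a+(v^2+\tfrac12w^2)f,\qquad \beta=b-uf,\qquad E=c^2f+(\gamma-1)e,\qquad \Sigma=-f' .
\]
Then $E-\alpha=\zeta-\frac12w^2f$, and \eqref{prime}, \eqref{hom} and \eqref{adj} yield
\begin{gather}
\Delta\Sigma=2ua+3uv^2f+(w^2-v^2)b=2u\alpha-(v^2-w^2)\beta,\label{Sigma}\\
\begin{gathered}
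\alpha'=-2u\alpha+v^2\beta-(v^2+\tfrac12w^2)\Sigma,\qquad \beta'=-2\alpha+u\Sigma,\\
(E-\alpha)'=-w^2(\beta-\tfrac12\Sigma).
\end{gathered}\label{adj2}
\end{gather}
Near the cone $F=x+V/(2u)+O(V^2)$. Hence, up to errors $O(V^2)$,
\begin{equation}\label{cone}
a=\alpha=ub=c^2f=\frac V{2u},\qquad \Sigma=\frac V{c^2},\qquad \zeta=e=0 .
\end{equation}

\begin{lemma}\label{signs}
The following hold on $[x_b,x_*)$.
\begin{enumerate}[(1)]
\item If $\sigma\geq1$, then $a,b,f>0$ and $e\le0$.
\item If $\sigma<1$, then $b>0$, $0\le e\le\varrho b$ and $2\zeta+ub\geq0$. This includes the case $x_b=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $\varrho\le0$ and $w>v$. Take the largest interval $(x_1,x_*)$ on which $a,b,f>0$. On it $b$ and $f$ decrease, by \eqref{adj} and \eqref{Sigma}, and
\[
\Big(\frac{s^2}V(a-\lambda b)\Big)'=\frac{s^2}{V}\varrho\big(a+(c^2+v^2)f\big)\le0 .
\]
The function in parentheses on the left has a positive limit at $x_*$. So $a,b,f>0$ at $x_1$ too, and $x_1=x_b$. Then $e'\geq0$ gives $e\le0$.

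(2) Let $x_b>0$. By \eqref{cone} and \eqref{adj}, $b$ and $e$ are positive near $x_*$. Take the largest interval $(x_1,x_*)$ on which this is so. On it, by \eqref{comp},
\[
\big(\rho^{3-\gamma}(\varrho b-e)\big)'=\rho^{3-\gamma}b\big(\varrho'-u\varrho+(3-\gamma)\varrho^2\big)\le0,
\]
so $e\le\varrho b$. Then
\[
\Big(\zeta+\frac{\lambda w^2}{c^2}b\Big)'=-\frac{w^2}{c^2}\Big(\Delta b+\lambda\big[(5u-4\lambda+\gamma\varrho)b+(\gamma-3)e\big]\Big)\le0,
\]
so $\zeta\geq-\lambda w^2b/c^2$. Since $\lambda w^2\le uv^2w^2/Y\le uc^2/2$, we get $2\zeta+ub\geq0$. Now \eqref{hom} gives $-f\le(\gamma+1)e/\Delta$. Hence $e'\le C_0e$ and $b'\le C_0b$ near $x_1$, for some constant $C_0$. By Gronwall's inequality neither $e$ nor $b$ vanishes at $x_1$, so $x_1=x_b$. If $x_b=0$, then $\varrho\equiv e\equiv0$, $\lambda=uv^2/Y$ and $w<c$, and the same argument applies to $b$ alone.
\end{proof}

\subsection{The derivative of the cone angle}

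Put $\psi=h^{1/(\gamma-1)}V$ and $\varkappa=h^{-1/(\gamma-1)}W$. Then $\psi'=-2u\psi$ and $\varkappa'=0$. For $x_b>0$, $\psi$ is a regular coordinate on the trajectory up to the cone $\psi=0$. We have
\begin{equation}\label{lag}
v^2=V^2/s^2,\qquad w^2=\varkappa\psi/s^2,\qquad h=(\psi/V)^{\gamma-1}.
\end{equation}
The constant $B$ does not depend on $x_b$. Since $\Delta>0$, Bernoulli's law determines $h$ locally as a function of $(x,u,\ln\varkappa,\psi)$. Regard $F$ as a function of these variables. Then $\psi F_\psi=\alpha$, and the gradient in $(x,u,\ln\varkappa)$ is
\begin{equation}\label{Lambda}
\Lambda=\Big(\frac{2u\alpha+Y\beta}{V},\ -\beta,\ \alpha-E\Big).
\end{equation}
The first component comes from $F'=0$.

\emph{A dot denotes $\partial/\partial x_b$ at fixed $\psi$.} Put $\omega=\dot\varkappa/\varkappa$ and $\mathbf j=(\dot x,\dot u,\omega)$. Along the trajectory $\omega$ is constant and $\Lambda\cdot\mathbf j=dx_*/dx_b$. At the shock, $\psi$ and $\varkappa$ are constant multiples of $(t-\kappa)A^{1/(\gamma-1)}$ and $A^{-1/(\gamma-1)}$. By \eqref{dt}, the shock value of $\ln\psi$ has derivative $-2x_bm/V$ in $x_b$. So for any quantity $\Phi$,
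\begin{equation}\label{chain}
\frac{d}{dx_b}\big(\Phi|_{\rm shock}\big)=\dot\Phi+\frac mV\Phi' .
\end{equation}
It follows that, at the shock,
\begin{equation}\label{first}
\mathbf j=j\Big(l,\ P,\ \frac{2xi}{V}\Big),\qquad
\frac Vj\,\frac{dx_*}{dx_b}=2x(\alpha-iE)-(1-\sigma)K\beta .
\end{equation}
Note that $dx_*/dx_b$ has the sign of $d\Theta/d\theta_b$.

\begin{proposition}\label{expansive}
If $\theta_b<\frac\pi2$ and $\sigma\geq1$, then $d\Theta/d\theta_b>0$. If $U_{03}^2<K_0$, then $d\Theta/d\theta_b<0$ at $\theta_b=\frac\pi2$.
\end{proposition}

\begin{proof}
The last expression in \eqref{first} equals
\[
x\big[2a+(K+2v^2-2ic^2)f-2i(\gamma-1)e\big]+(\sigma-1)Kb .
\]
By continuity this formula also holds at $x_b=0$, and Lemma \ref{signs}(2) gives the second assertion. For the first we use Lemma \ref{signs}(1) and $K>\Delta$. If $i\le\frac12$, then $K+2v^2>2ic^2$ and the bracket is positive. If $i>\frac12$, we use $2a\geq\Delta f+(\gamma-1)e$, which follows from \eqref{hom}. The bracket is then at least $2(1-i)c^2f+(1-2i)(\gamma-1)e>0$.
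\end{proof}

\subsection{Estimates at a critical point}

In this subsection $\theta_b\in(\underline\theta,\frac\pi2)$ is a critical point of $\Theta$. By Proposition \ref{expansive}, $\sigma<1$. From $k=\sigma\eta(1-k)$ and $\iota<\frac12$ we get
\begin{equation}\label{elem}
k\le\frac{\sigma}{1+\sigma}<\frac12,\qquad k(1+\eta)\le\eta,\qquad g+2k\le1,\qquad l\geq\frac{1-k}2 .
\end{equation}
Put $\Xi=\Delta(\Sigma-(1-\mu)\beta)=2u\alpha-(K-w^2)\beta$. By \eqref{first}, criticality means that
\begin{equation}\label{crit}
\Xi=2xiE\quad\text{at the shock}.
\end{equation}

\begin{lemma}\label{pos}
On $[x_b,x_*)$ we have $\Sigma>0$, $f>0$ and $2a+v^2f\geq2ub$. Consequently $E>0$, $\alpha>ub>u\beta$, $2u\alpha+Y\beta>0$, and
\begin{equation}\label{swirl}
\Big(\frac{w^2b}{2u}\Big)'\le-w^2b\Big(1+\frac{w^2}Y+\frac{w^2}{2u^2}\Big),\qquad E-\alpha\le\frac{w^2\beta}{2u}.
\end{equation}
\end{lemma}

\begin{proof}
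On any interval $[x_1,x_*)$ where $\Sigma\geq0$, we have $f>0$ and
\[
(2a+v^2f-2ub)'=-2w^2b-v^2\Sigma-2(\lambda Y-v^2\varrho)f\le0,
\]
so $2a+v^2f\geq2ub$ there.

Suppose that $\Sigma$ has a zero in $[x_b,x_*)$, and let $x_1$ be the last one. By \eqref{Sigma}, $2u^2+w^2<v^2$ at $x_1$. Since $u/v$ and $w/v$ increase, this holds on all of $[x_b,x_1]$.

On this interval $\Sigma\le0$ implies $\beta>0$. Indeed, if $\beta\le0$, then $uf\geq b>0$, and \eqref{hom} gives $2a>ub-2\varrho b\geq-u^2f$. Hence $\alpha>0$, and $\Sigma>0$ by \eqref{Sigma}. So at any zero of $\Sigma$ in $[x_b,x_1]$ we have $\beta>0$, hence $\alpha>0$, and by \eqref{adj2}
\[
(\Delta\Sigma)'=4v^2\alpha+2\beta\big(v^2(2u-\lambda+\varrho)+\lambda w^2\big)>0 .
\]
Therefore $\Sigma\le0<\beta$ at the shock. There \eqref{crit} gives $E<0$, so $f<0$ and $b<\beta$. Then $\alpha-E=\frac12w^2f-\zeta\le\frac12xb<\frac12x\beta$, and
\[
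(1-\sigma)K\beta=2x(\alpha-iE)<2x(\alpha-E)<x^2\beta .
\]
This contradicts $2x^2<v^2-w^2<(1-\sigma)K$. Hence $\Sigma>0$ on $[x_b,x_*)$.

The other signs follow at once; note that $2u\alpha+Y\beta=u(2a+v^2f)+Yb$. The first inequality in \eqref{swirl} follows from $b'\le-2ub$ and $1-\lambda/u\geq w^2/Y$. Since $\zeta'\geq-w^2b$, it gives $\zeta\le w^2b/(2u)$, which is the second inequality.
\end{proof}

We may now put $R=\beta/\alpha$, $S=\Sigma/\alpha$ and $X=uR$. Thus $S>0$, $X<1$, $2u+RY>0$ and
\begin{equation}\label{SR}
S\Delta=2u-R(v^2-w^2).
\end{equation}

\begin{lemma}\label{switch}
On $[x_b,x_*)$ we have $S>(1-\mu)R$.
\end{lemma}

\begin{proof}
Let $M=u^2+\frac12Xw^2-(1-X)K/(1-\mu)$. By \eqref{cone}, $X\to1-u^2/c^2$ and $M\to0$ at the cone. We first show that $X$ and $M$ cannot both be positive at a point.

Where they are, put $G=2(1-X)-uS$. By \eqref{adj2},
\[
X'=RY-uG-RXv^2+XS(v^2+\tfrac12w^2)\geq R(1-X)v^2-uG .
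\]
From \eqref{SR}, $M>0$ and $K\geq(1-\mu)\Delta$ we get $G\Delta\le Xv^2$. If $G>0$, then \eqref{SR} also gives
\[
2u^2G\le(uS\Delta+Xv^2)G\le Xv^2(uS+G)=2X(1-X)v^2 .
\]
So $X'\geq0$ for either sign of $G$. Since $K'<0$, it follows that $M'\geq2uY-Xuw^2>0$. Thus $X$ and $M$ stay positive and $M$ increases up to the cone, which is impossible.

Now $\Xi>0$ at the shock, by \eqref{crit}. At a zero of $\Xi$ we have $X>0$ and $2u^2+Xw^2=XK$. Then $M\le0$ says that $(3-\mu)X\le2$. By \eqref{prime} and \eqref{adj2}, at such a point
\[
\Xi'/\alpha=\big(2-(3-\mu)X\big)K+(2+4\mu X)v^2+2(1+\mu)R\lambda w^2>0 .
\]
So $\Xi$ has no first zero.
\end{proof}

In the next lemma everything is evaluated at the shock. Put
\[
\mathcal E=\frac E\alpha,\qquad H=\frac{2x^2\mathcal E}{K},\qquad L=\frac{xb}{\alpha}=X+\frac{Kf}{2E}H .
\]
Then $X<L<1$. Condition \eqref{crit} can be written in either of the forms
\begin{equation}\label{crit2}
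\frac{2x^2}{K}=(1-\sigma)X+iH,\qquad xS=(1-\mu)X+\frac iJH .
\end{equation}

\begin{lemma}\label{shock}
We have $X\geq lH>0$ and
\[
(1+\sigma)\mathcal E\le2-L,\qquad H\le2L,\qquad xS+X\le2L,\qquad 2X-xS\geq-\iota kH .
\]
\end{lemma}

\begin{proof}
The second inequality in \eqref{swirl} says that $H-2x^2/K\le\sigma X$. By \eqref{crit2} this is $lH\le X$. Therefore
\[
2X-xS\geq\Big(2nl-\frac iJ\Big)H=\frac{nH}{1+\mu J}\big(\eta-k(1+\mu J)-kJ\big)\geq-\iota kH,
\]
by \eqref{elem} and $\mu J\le\eta$.

Since $e'=-fh'$ and $f$ decreases, \eqref{dh} gives
\[
e\le\frac{(1-\mu)(1-\sigma)}{2\Omega}v^2f,\qquad
\Omega:=2(1-\mu)(1-\sigma)+\frac{2\sigma}{1+\mu J}.
\]
From $\frac2{1+\mu J}\geq1+\frac{1-\mu}2$ we get both $\Omega\geq1-\mu+\mu\sigma$ and $2\Omega\geq1-\mu+2\sigma$. The first bound and $c^2\le K+v^2$ give
\[
\big(2+\sigma(\gamma-1)\big)e\le(1-\sigma)v^2f\le(Y-\sigma c^2)f,
\]
that is, $Yf-2e\geq\sigma E$. By \eqref{hom}, $2\alpha=E+ub+Yf-2e$. Hence $(1+\sigma)\mathcal E\le2-L$. The second bound gives
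\[
\frac E{Kf}\le1+\mu+\frac{2\mu(1-\sigma)}{1-\mu+2\sigma}\le\frac{2(1+\sigma)}{1-\mu+2\sigma}.
\]
Thus $Kf/E\geq1-n+\frac{n\sigma}{1+\sigma}\geq1-n+nk$, and $2L\geq2X+(1-n+nk)H$. In particular $2L\geq(2l+k)H\geq H$. Finally $i/J=n(1+k)-\mu i$, so \eqref{crit2} gives $2L-xS-X\geq\mu(X-lH)\geq0$.
\end{proof}

\section{The second variation of the cone angle and the number of solutions}\label{s4}

\begin{proposition}\label{second}
At every critical point of $\Theta$ in $(\underline\theta,\frac\pi2)$ we have $d^2\Theta/d\theta_b^2<0$.
\end{proposition}

We keep the notation of the last subsection. We must show that $d^2x_*/dx_b^2>0$. Put
\[
\epsilon=\frac{\dot u}u,\qquad y=\frac{\dot V}V,\qquad \chi=\frac{2x\dot x}{s^2},\qquad \delta=R-\frac S2,
\]
and
\[
\mathcal Z=\Lambda\cdot(\ddot x+n\chi\dot x,\ \ddot u,\ \dot\omega).
\]
At the cone $\Lambda=(1,0,0)$ and $\dot x=0$, so $\mathcal Z(x_*)=d^2x_*/dx_b^2$.

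\subsection{The estimate between the shock and the cone}

\begin{lemma}\label{bulk}
We have $\displaystyle \frac{d^2x_*}{dx_b^2}\geq\Big(\mathcal Z-n\omega^2\frac{w^2b}{2u}\Big)\Big|_{\rm shock}$.
\end{lemma}

\begin{proof}
Replace $x$ by a coordinate $\xi$ with $d\xi=s^{-2n}dx$. Then $\ddot\xi=s^{-2n}(\ddot x+n\chi\dot x)$. So $\mathcal Z$ is the gradient of $F$ in $(\xi,u,\ln\varkappa)$, applied to the second variation of these variables. With $-\ln\psi$ as time, they follow the vector field
\[
\Big(\frac{s^{-2n}V}{2u},\ \frac{v^2+w^2}{2u},\ 0\Big).
\]
By the adjoint equation, $\mathcal Z'/(2u)$ is the same gradient applied to the Hessian of this field in the direction $(\dot\xi,\dot u,\omega)$.

In that direction, the Hessians of $-\ln u$ and $-\ln s^2$ are $\epsilon^2$ and $\chi_2=(1-n+\frac T2)\chi^2$. Let $y_2$ be the Hessian of $\ln V$. Differentiating Bernoulli's law with the help of \eqref{lag}, we find
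\begin{align}
\Delta y&=u^2\epsilon+\tfrac12Y\chi+\tfrac12w^2\omega,\label{b1}\\
\Delta y_2&=u^2\epsilon^2+\tfrac12v^2(2y+\chi)^2+\tfrac12w^2(\omega+\chi)^2+\tfrac12Y\chi_2+(\gamma-1)c^2y^2.\notag
\end{align}
Therefore $\mathcal Z'=\alpha\mathcal Q$, where by \eqref{SR}
\begin{equation}\label{Q1}
\begin{aligned}
\mathcal Q={}&(2u+RY)\big[(y+n\chi-\epsilon)^2+n\chi_2+\epsilon^2\big]-Rv^2\big[(2y+\chi-\epsilon)^2+\chi_2+\epsilon^2\big]\\
&-Rw^2\big[(\omega+\chi-\epsilon)^2+\chi_2+\epsilon^2\big]+S\Delta y_2 .
\end{aligned}
\end{equation}
Put $\hat y=y+(1-n)\chi$. Because $n=\gamma/(\gamma+1)$, the terms in $\hat y\chi$ cancel. The only mixed term that contains $\hat y$ is $-2S\Delta\hat y\epsilon$, and we eliminate it by \eqref{b1}. The result is
\begin{equation}\label{Q2}
\begin{aligned}
\mathcal Q={}&\Gamma\hat y^2+(4u-Su^2)\epsilon^2-2C\epsilon\chi+2N\epsilon\omega\\
&+\big[C(n+\tfrac T2)+\mu N\big]\chi^2-N(\omega+\chi)^2,
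\end{aligned}
\end{equation}
where
\[
\Gamma=\gamma S\Delta+\big((\gamma+1)S-2R\big)v^2,\qquad C=n(2u+RY)-\delta Y,\qquad N=\delta w^2 .
\]
Lemma \ref{switch} gives $\Gamma\geq S\Delta$ and $\delta\le nR$. Also $uR<1$, and \eqref{comp} gives $u^2T\geq Y^2/v^2\geq Y+w^2$.

{\bf Case 1.} $R\le0$. Every term in \eqref{Q1} is nonnegative, so $\mathcal Q\geq0$.

{\bf Case 2.} $R>0$ and $\delta\le0$. Put $S_1=S-2R\geq0$. By \eqref{SR}, $S_1\Delta=2u-R(2c^2-Y)\le2u$. Hence $C_1:=n(2u+RY)-(1-n)S_1\Delta$ satisfies $0\le C_1\le2u(n+\frac T2)$. Also $C-C_1\geq\frac12S_1Y\geq|N|$ and $n\geq\mu$. We use \eqref{b1} to eliminate $\omega$ from $2N\epsilon\omega$ in \eqref{Q2}, and obtain
\[
\mathcal Q\geq S\Delta\hat y^2-2S_1\Delta\hat y\epsilon+\big(4u+(S-4R)u^2\big)\epsilon^2-2C_1\epsilon\chi+C_1(n+\tfrac T2)\chi^2 .
\]
The sum of the first two terms is at least $-2u(S_1/S)\epsilon^2$. So the sum of the first three is at least
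\[
u\Big(2+uS+\frac{4R}S-4uR\Big)\epsilon^2\geq u\big(2+4\sqrt X-4X\big)\epsilon^2\geq2u\epsilon^2 .
\]
The bounds on $C_1$ now give $\mathcal Q\geq0$.

{\bf Case 3.} $\delta>0$. Then $u\delta\le n$, $4u-Su^2\geq2u+2\delta u^2$ and $2nu\le C\le2nu+(n/u-\delta)Y$. We have $2u\epsilon^2-2C\epsilon\chi\geq-C^2\chi^2/(2u)$ and
\[
C\Big(n+\frac T2-\frac C{2u}\Big)\geq\frac nu\big(w^2+(1-n+u\delta)Y\big)\geq N+\delta Y .
\]
Hence \eqref{Q2} gives
\[
\mathcal Q\geq2\delta u^2\epsilon^2+2N\epsilon\omega+\delta Y\chi^2-2N\omega\chi-N\omega^2
\geq-\delta w^2\omega^2\Big(1+\frac{w^2}Y+\frac{w^2}{2u^2}\Big).
\]
In this case $\alpha\delta\le n\beta\le nb$.

By \eqref{swirl}, in all three cases $\big(\mathcal Z-n\omega^2w^2b/(2u)\big)'\geq0$. The lemma follows.
\end{proof}

\subsection{The estimate on the shock and the proof of the main theorem}

\begin{proof}[Proof of Proposition \ref{second}]
All quantities are evaluated at the shock. Since $\chi\dot x\geq0$, we have $\mathcal Z\geq\Lambda\cdot(\ddot x,\ddot u,\dot\omega)$. Apply \eqref{chain} to $\mathbf j$, and use that $\Lambda\cdot\mathbf j$ vanishes along the whole trajectory. By \eqref{first},
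\[
\frac{\mathcal Z}{j}\geq\Lambda\cdot\frac d{dx_b}\Big(l,P,\frac{2xi}V\Big)+\frac mV\,\Lambda'\cdot\Big(l,P,\frac{2xi}V\Big).
\]
From \eqref{prime}, \eqref{adj2} and \eqref{Lambda} we get $\Lambda'=\alpha\,(2\delta\lambda Y/V,\ 2-uS,\ \delta w^2)$. On functions of $t$ we have $d/dx_b=-2x\,d/dt$. Using \eqref{state} and $P=l(1-jg)+g$, we obtain
\begin{equation}\label{Zb}
\begin{aligned}
\frac{V\mathcal Z}{j\alpha}\geq{}& mP(2-xS)-2i(\mathcal E-1)+\mathcal R\\
&+m(1-k)\big(\eta l(1-jg)+\sigma i\big)(2X-xS),
\end{aligned}
\end{equation}
where $\mathcal R=4x^2\mathcal Ei_t-4x^2(\mathcal E-1)iV_t/V+2XV(mg_t-lgj_t)$. By \eqref{dt} and \eqref{crit2},
\begin{align*}
\mathcal R={}&2(1-k)HVi_t+2(1-k)V_t\big[(m\sigma+i(1-\sigma))X-ilH\big]\\
&+2\eta gX\big[mk-l(1+k)(\eta-\mu)\big].
\end{align*}

We bound these three terms in turn. Since $\iota$ increases with $t$, $Vi_t\geq-\iota\eta k(1-k)$. The first bracket lies in $[0,mX]$, because $m\geq i$ and $X\geq lH$; also $V_t\geq-k(\eta-\mu)$. Since $m\geq\eta l$, the last term is at least $-2mg(\eta-\mu)X$. With $g+2k\le1$ this gives
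\[
\mathcal R\geq-2\iota\eta k(1-k)^2H-m(\eta-\mu)(1+g)X .
\]
Next, $l=1-2\iota+\iota(1-k)$, while $1-2\iota=\frac{1-J}{1+\mu J}\geq\eta-\mu$ and $m\geq\eta$. So $P\geq\iota(1-k)+(\eta-\mu)(1+g)$. Moreover $mX\geq\frac12\eta(1-k)H$. Hence
\[
\mathcal R+mPX\geq\iota\eta(1-k)^2\big(\tfrac12-2k\big)H\geq-2\iota k^2(1-k)H .
\]

By Lemma \ref{shock}, the first term on the right of \eqref{Zb} is at least $2mP(1-L)+mPX$, and the last is at least $-\iota k(1-k)H$. We also use $H\le2L$ and $(1+\sigma)\mathcal E\le2-L$, and find
\begin{align*}
\frac{V\mathcal Z}{j\alpha}&\geq2mP(1-L)-2i\,\frac{1-\sigma-L}{1+\sigma}-2\iota k(1-k)(1+2k)L\\
&=2(1-L)\Big(mP-i\,\frac{1-\sigma}{1+\sigma}\Big)+2iL\Big(k_1+\frac{2k^3}{1+k}\Big).
\end{align*}
Here
\[
k_1=\frac\sigma{1+\sigma}-k=\frac{\sigma j(1-k)}{1+\sigma}\in\big(0,\tfrac12-k\big).
\]
The term with the factor $1-L$ is strictly positive, since $m>i$ and $P\geq(l+m)g\geq g\geq\frac{1-\sigma}{1+\sigma}$.

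It remains to absorb the error in Lemma \ref{bulk}. We have $2n\le1+\eta$, $2i\le1+k$ and $(1+\eta)(1+\sigma)\le2(1+\sigma\eta)=2/(1-k)$. So
\[
\frac V{j\alpha}\,n\omega^2\frac{w^2b}{2u}=2iLk_1\cdot ni(1+\sigma)\le2iLk_1\frac{1+k}{2(1-k)} .
\]
Altogether,
\[
\frac V{j\alpha}\,\frac{d^2x_*}{dx_b^2}>2iL\Big(\frac{2k^3}{1+k}-k_1\frac{3k-1}{2(1-k)}\Big).
\]
The right side is positive if $k\le\frac13$. If $\frac13<k<\frac12$, the first term in parentheses exceeds $\frac1{18}$, and the term subtracted is at most $(\frac12-k)(3k-1)\le\frac1{48}$. Thus $d^2x_*/dx_b^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{flow} gives the existence, the analyticity and the limits of $\Theta$. By Proposition \ref{second} every critical point is a nondegenerate maximum, so there is at most one.

Suppose that there is one. There Lemma \ref{shock} and $2i\le1+\sigma$ give $2(1-i\mathcal E)\geq L$. By \eqref{crit2}, $2x_b^2(1-i\mathcal E)=(1-\sigma)KX$. Since $X<L$,
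\[
1-t=x_b^2<(1-\sigma)K<V-\kappa .
\]
By \eqref{dt}, the shock value of $V$ satisfies $V_t>-1$ on $[t,1]$. So it exceeds $\kappa$ at $t=1$, which means that $U_{03}^2<K_0$.

Thus $\Theta$ has no critical point if $U_{03}^2\geq K_0$. Since $\theta_{min}<\theta_N$, its derivative is then positive, and (1) follows.

If $U_{03}^2<K_0$, then $d\Theta/d\theta_b<0$ at $\frac\pi2$ by Proposition \ref{expansive}. So $\Theta$ has an interior maximum $\theta_d>\theta_N$, attained at its only critical point. It increases strictly from $\theta_{min}$ to $\theta_d$ and then decreases strictly to $\theta_N$. Counting the roots of $\Theta(\theta_b)=\theta_*$ gives (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{bus} A. Busemann. {\it Gasdynamik.} Handbuch der Experimentalphysik, Vol. IV, Akademische Verlagsgesellschaft, Leipzig, 1931.

\bibitem{cxy} S. Chen, Z. Xin and H. Yin. {\it Global shock waves for the supersonic flow past a perturbed cone.} Comm. Math. Phys. 228 (2002), 47--84.

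\bibitem{cf} R. Courant and K. O. Friedrichs. {\it Supersonic Flow and Shock Waves.} Interscience, New York, 1948.

\bibitem{ell} V. Elling. {\it Convexity of shock polars.} arXiv:2312.16469.

\bibitem{klo} P. Korman, Y. Li and T. Ouyang. {\it An exact multiplicity result for a class of semilinear equations.} Comm. Partial Differential Equations 22 (1997), 661--684.

\bibitem{lwy} J. Li, I. Witt and H. Yin. {\it On the global existence and stability of a multi-dimensional supersonic conic shock wave.} Comm. Math. Phys. 329 (2014), 609--640.

\bibitem{ll} W.-C. Lien and T.-P. Liu. {\it Nonlinear stability of a self-similar 3-dimensional gas flow.} Comm. Math. Phys. 204 (1999), 525--549.

\bibitem{llp} W.-C. Lien, Y.-Y. Liu and C.-C. Peng. {\it Smooth transonic flows around cones.} Netw. Heterog. Media 17 (2022), 827--845.

\bibitem{pbgm} L. S. Pontryagin, V. G. Boltyanskii, R. V. Gamkrelidze and E. F. Mishchenko. {\it The Mathematical Theory of Optimal Processes.} Interscience, New York, 1962.

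\bibitem{tm} G. I. Taylor and J. W. Maccoll. {\it The air pressure on a cone moving at high speeds.} Proc. Roy. Soc. London Ser. A 139 (1933), 278--311.

\bibitem{wy} S. Weng and H. Yuan. {\it The steady inviscid compressible self-similar flows and the stability analysis.} arXiv:2501.10125.

\bibitem{xy} G. Xu and H. Yin. {\it Global transonic conic shock wave for the symmetrically perturbed supersonic flow past a cone.} J. Differential Equations 245 (2008), 3389--3432.

\end{thebibliography}
\end{document}
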